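# Excluding hole lengths by finitely many oriented or ordered patterns: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guzmán-Pro and Hernández-Cruz gave necessary conditions on a set $\mathcal C$ for the graphs with no hole of length in $\mathcal C$ to be characterized by finitely many forbidden orientations, or acyclic orientations. We determine exactly when such a characterization exists. We also obtain the exact classification for the more expressive model of forbidden vertex orderings. In particular, neither even-hole-free graphs nor perfect graphs can be characterized by finitely many forbidden ordered graphs. The first of these statements answers a question of the same authors.

## 1. Introduction

Graphs are finite and simple. A *hole* is an induced cycle of length at least 4. For $\mathcal C\subseteq\{3,4,\dots\}$, let $\mathcal H(\mathcal C)$ be the class of graphs with no induced cycle whose length is in $\mathcal C$.

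A class $\mathcal P$ is *expressible by forbidden orientations* if there is a finite set $F$ of oriented graphs such that $\mathcal P$ consists of the graphs having an $F$-free orientation. Here "$F$-free" always refers to induced substructures. Requiring the orientation to be acyclic defines expressibility by *forbidden acyclic orientations*. Using linear orders of the vertex set in place of orientations defines expressibility by *forbidden orderings*. See [5, 7] for background.

### Previous results

The main theorems of Guzmán-Pro and Hernández-Cruz [8, Section 3] give the following necessary conditions.

* If $\mathcal H(\mathcal C)$ is expressible by forbidden orientations, then $\mathcal C$ is finite or eventually coincides with the odd integers.
* If it is expressible by forbidden acyclic orientations, then $\mathcal C$ is finite, is cofinite, or eventually coincides with the odd integers.

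I know of no later improvement. In their conclusions, the authors ask for these conditions to be turned into characterizations. They also ask for a hereditary class that is not expressible by forbidden orderings, and whether even-hole-free graphs are so expressible.

### New results

**Theorem 1.** *Let $\mathcal C\subseteq\{4,5,\dots\}$. The class $\mathcal H(\mathcal C)$ is expressible*

* (a) *by forbidden orientations if and only if $\mathcal C$ is finite;*
* (b) *by forbidden acyclic orientations if and only if $\mathcal C$ is finite or $\mathcal C=\{4,5,\dots\}$;*
* (c) *by forbidden orderings if and only if $\mathcal C$ is finite, or $\mathcal C$ is cofinite and contains $4$.*

Section 2 proves (a) and (b), and also treats sets $\mathcal C$ containing 3. The main negative ingredient of (c) is the following.

**Theorem 2.** *Let $S\subseteq\{4,5,\dots\}$ be infinite. Suppose that $\mathcal P$ is expressible by forbidden orderings and contains every graph all of whose holes have length in $S$. Then $C_{\ell+1}\in\mathcal P$ for all sufficiently large $\ell\in S$.*

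**Corollary 3.** *The classes of even-hole-free graphs, odd-hole-free graphs and perfect graphs are not expressible by forbidden orderings.*

*Proof.* Use $S=\{5,7,\dots\}$ for the first class and $S=\{6,8,\dots\}$ for the other two. A graph whose holes all have even length at least 6 has no odd antihole, since $\overline{C_5}=C_5$ and longer antiholes contain an induced $C_4$. It is therefore perfect by the strong perfect graph theorem [3]. ∎

The positive part of (c) uses a structural result. A *triangulation* of $G$ is a chordal supergraph on the same vertex set. We write $\alpha(Z)$ for the independence number of $G[Z]$.

**Theorem 4.** *For every $k\ge4$ there is $\tau$ with the following property. Every graph $G$ with no hole of length $4$ and no hole longer than $k$ has a triangulation in which every clique $K$ satisfies $\alpha(K)\le\tau$.*

In other words, these graphs have bounded tree-independence number. Hajebi and Spirkl [9] proved such a bound for graphs excluding a biclique, a subdivided multiclaw, and the line graphs of all subdivisions of a wall. Their theorem does not apply here, because our class contains all forests.

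## 2. Orientations

In this section $\mathcal C\subseteq\{3,4,\dots\}$, $S=\{3,4,\dots\}\setminus\mathcal C$ and $\mathcal P=\mathcal H(\mathcal C)$. The class $\mathcal P$ contains all forests. It is closed under disjoint unions and under gluing two graphs at one vertex.

The *gem* is a four-vertex path together with a vertex adjacent to all four. Its only induced cycles are triangles. The *domino* is a cycle $v_0v_1\dots v_5$ with the chord $v_1v_4$. Its only induced cycles have length 4.

Call a rooted graph *bent* if each of its acyclic orientations has an induced path that starts at the root and is not directed in either direction. The following graphs, rooted at $v_0$, are bent.

* The cycle $v_0\dots v_{n-1}$ with $n\ge5$. Consider the paths $v_0v_1\dots v_{n-2}$ and $v_0v_{n-1}\dots v_2$.
* The domino. Consider the paths $v_0v_1v_2v_3$ and $v_0v_5v_4v_3v_2$.

In both cases the two induced paths share an edge and cover a cycle. If both were directed, that cycle would be directed.

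**Lemma 5.** *Suppose that either $\mathcal P$ is expressible by forbidden orientations, or $\mathcal P$ is expressible by forbidden acyclic orientations and $S\not\subseteq\{3\}$. Let $J\in\mathcal P$ have two induced paths, possibly equal, between distinct vertices $s,t$, whose lengths differ by $d\ge0$. Then there is $n\ge1$ such that $an+b(n+d)\in S$ for all nonnegative integers $a,b$, not both zero.*

*Proof.* Let $F$ express $\mathcal P$, and let $m\ge3$ bound the number of vertices of its members. In the acyclic case choose a bent graph $B\in\mathcal P$, which exists by the examples above. In the other case let $B$ be a single vertex.

Define rooted graphs $T_i\in\mathcal P$, starting with a single vertex $T_0$. To form $T_{i+1}$, take a path with $m$ edges, called a *stem*, from a new root to the vertex $s$ of a copy of $J$. Identify $t$ with the root of a copy of $B$. Then identify each vertex of $B$ with the root of its own copy of $T_i$.

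Put $T=T_{2^m+1}$. Take an $F$-free orientation, acyclic in the acyclic case, of sufficiently many disjoint copies of $T$. Some $m$ copies receive the same orientation $D$. Consequently:

$(*)$ An oriented graph is $F$-free if each of its connected induced subgraphs on at most $m$ vertices is an induced subgraph of $D$.

Indeed, the components of a member of $F$ occurring in it could be placed in distinct copies of $D$.

Starting at the root of $D$, follow the stem, the shorter of the two given paths in $J$, and an induced path in $B$ from its root. In the acyclic case, choose this last path to be non-directed. Continue in the same way in the copy of $T_i$ attached at its end. The result is an induced path containing $2^m+1$ stems.

Record the directions of its edges as a word over $\{+,-\}$. Two stems have the same word $u$, so there is a factor $uxu$ running from one to the other. Taking the longer path in one intervening copy of $J$ gives an induced path with word $uyu$, where $|y|=|x|+d$. Put $n=|ux|>m$.

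Concatenate $a$ copies of $ux$ and $b$ copies of $uy$ cyclically. This orients a cycle of length $an+b(n+d)$. Each subpath on at most $m$ vertices reads a factor of $uxu$ or $uyu$, so the orientation is $F$-free by $(*)$. In the acyclic case, each of $x$ and $y$ contains both signs, so the orientation is acyclic. ∎

**Theorem 6.** *Let $\mathcal C\subseteq\{3,4,\dots\}$. Then $\mathcal H(\mathcal C)$ is expressible by forbidden orientations if and only if $\mathcal C$ is finite or is the union of $\{3,5,7,\dots\}$ and a finite set. For forbidden acyclic orientations there are exactly two further cases, namely $\mathcal C=\{3,4,5,\dots\}$ and $\mathcal C=\{4,5,\dots\}$.*

*Proof.* Suppose that $\mathcal C$ is infinite and that the first hypothesis of Lemma 5 holds. Taking $J=K_2$ and $d=0$ shows that $S\ne\emptyset$.

If $S$ contains an odd number $\ell$, apply the lemma with $d=1$. For $\ell=3$ use the gem, and for $\ell\ge5$ use $C_\ell$. Since $\gcd(n,n+1)=1$, the set $S$ is cofinite, a contradiction.

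Thus $S$ consists of even numbers. Take $\ell\in S$ and apply the lemma with $d=2$, using the domino if $\ell=4$ and $C_\ell$ otherwise. Then $S$ contains all large even numbers. This proves necessity, since the cases $S\subseteq\{3\}$ are the two further cases listed.

For sufficiency, any finite set of cycles can be excluded by forbidding all their orientations. Bipartite graphs are obtained by forbidding the directed three-vertex path and both oriented triangles. This says that every vertex is a source or a sink, which also forces acyclicity.

Chordal graphs are the graphs with an acyclic orientation containing no induced $a\to b\leftarrow c$ [13]. A perfect elimination ordering gives such an orientation, and every acyclically oriented hole has a sink. Forbidding triangles as well gives forests. ∎

Parts (a) and (b) of Theorem 1 are the case $3\notin\mathcal C$.

## 3. Words with prescribed distances

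This section prepares the proof of Theorem 2. Fix an infinite set $S\subseteq\{4,5,\dots\}$ whose elements all have the same parity $\sigma$.

We use words over $\mathbb Z\cup\{\square\}$. The integer letters are *labels*, and $\square$ is a blank. A *link* is a factor $azb$, where $a,b$ are labels, possibly equal, and neither occurs in $z$. Its *weight* is $|azb|+1$ if $a=b$, and $|azb|+2$ otherwise. These weights will be the hole lengths in Section 4.

A word is *valid* if

1. every link has weight in $S\cup\{3\}$, and
2. after the blanks are deleted, consecutive labels differ by at most 1.

Validity is preserved by taking factors, by reversal, and by translating or reflecting the labels.

**Gluing rule.** *If $xy$ and $yz$ are valid and $y$ contains every label occurring in $xyz$, then $xyz$ is valid.*

Indeed, a link contained in neither $xy$ nor $yz$ would contain $y$ in its interior, which is impossible. Condition 2 is immediate.

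For $a\ne b$, an *$(a,b)$-ramp* is a valid word that is itself a link $azb$. By condition 2, the labels in $z$ are exactly the integers strictly between $a$ and $b$. By condition 1, the length of the ramp has parity $\sigma$. An $(a,a)$-ramp is the one-letter word $a$. A *$d$-ramp* is a $(0,d)$-ramp or a $(d,0)$-ramp; these are its two possible *directions*.

**Lemma 7.** *For every $d\ge1$ and all sufficiently large $\ell\in S$, there is a $(0,d)$-ramp of weight $\ell$.*

For example, if $S=\{5,7,\dots\}$, then $0\,\square\,1\,\square\cdots\square\,d$ is a ramp. This example alone suffices for the even-hole-free case.

*Proof.* Let $A_d$ be the assertion of the lemma. We prove it together with the following assertion for $d\ge0$.

$B_d$: For any $d$-ramps $u,v$ and every sufficiently large admissible $n$, there is a valid word of length $n$ with labels in $[0,d]$, prefix $u$ and suffix $v$.

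For $d=0$, every $n$ is admissible. For $d\ge1$, admissible means that $n$ has parity $\sigma$ if $u,v$ have the same direction, and parity $\sigma+1$ otherwise.

The words $0\,\square^{\ell-4}\,1$ prove $A_1$, and constant words prove $B_0$. Assume $A_d$ and $B_{d-1}$, where $d\ge1$. We deduce $A_{d+1}$ and $B_d$.

**Claim.** *Let $u$ be a $(0,d)$-ramp, and let $v$ be a $(1,d+1)$-ramp or a $(d,0)$-ramp. For all large $\ell\in S$ there is a valid word with prefix $u$ and suffix $v$ that is a link of weight $\ell$ and has all its interior labels in $[1,d]$.*

Write $u=0xu'$, where $u'$ begins at the last occurrence of 1. Then $u'$ is a $(1,d)$-ramp. Write $v=v'ye$, where $e$ is the last letter and $v'$ is chosen as follows.

* If $e=d+1$, then $v'$ ends at the first occurrence of $d$, and is a $(1,d)$-ramp.
* If $e=0$, then $v'$ ends at the first occurrence of 1, and is a $(d,1)$-ramp.

By $B_{d-1}$, translated by 1, there are valid words $w'$ of every large admissible length with labels in $[1,d]$, prefix $u'$ and suffix $v'$. Put
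$$w=0\,x\,w'\,y\,e .$$
This word is a link.

Suppose $d\ge2$. The lengths of $u,u',v,v'$ all have parity $\sigma$, so $|w|\equiv|w'|\pmod2$. When $e=d+1$, the weight is $|w|+2$ and the admissible parity is $\sigma$. When $e=0$, the weight is $|w|+1$ and the admissible parity is $\sigma+1$. In either case we can make the weight any large $\ell\in S$. The same holds for $d=1$, where there is no parity restriction.

The word $xw'y$ is valid, by gluing along $u'$ and then along $v'$. A link other than $w$ that starts at the first letter of $w$ ends at the first occurrence of some label in $[1,d]$. It therefore lies in $u$. Similarly, a link other than $w$ that ends at the last letter lies in $v$. Condition 2 holds at the two ends because $u$ and $v$ are valid. This proves the claim.

By $A_d$, there are a $(0,d)$-ramp and a $(1,d+1)$-ramp. The claim now gives $A_{d+1}$.

To prove $B_d$, say that a $d$-ramp $u$ *leads to* a $d$-ramp $v$ *at cost $c$* if some valid word of length $|u|+c$, with labels in $[0,d]$, has prefix $u$ and suffix $v$. By the gluing rule, such steps can be composed, and their costs add. By the claim and reflection, if $u,v$ have opposite directions, then $u$ leads to $v$ at the odd cost
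$$\ell-1-|u|$$
for every large $\ell\in S$.

Fix $d$-ramps $u,v$. Going from $u$ to its reversal and back gives a loop of positive even cost $U$. Choose a residue class modulo $U$ containing infinitely many members of $S$. By $A_d$, some $d$-ramp $p$ has weight $\ell_0=|p|+2$ in this class. For a large $\ell\in S$ in the same class, going from $p$ to its reversal and back gives a loop of positive cost
$$U'=2(\ell-\ell_0+1)\equiv2\pmod U .$$
Hence $\gcd(U,U')=2$.

Go from $u$ to $p$ and then to $v$ by direction-reversing steps of odd cost, passing through reversals where necessary. The total cost is even exactly when $u,v$ have the same direction. Inserting the two loops increases the cost by any sufficiently large even number. Since $|u|$ has parity $\sigma$, this proves $B_d$. ∎

## 4. Proof of Theorem 2

By treating the even and odd members of $S$ separately, and ignoring a part that is finite, we may assume that all members have the same parity. Let $F$ express $\mathcal P$, and let $m\ge1$ bound the number of vertices of its members. For large $\ell\in S$, Lemma 7 gives a $(0,m)$-ramp $w_1\dots w_{\ell-2}$. We show that $C_{\ell+1}\in\mathcal P$.

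### The graph

Let $Q$ be the path $q_0q_1\dots q_{\ell-1}$. For $0\le a\le m$, put
$$N_a=\{q_0,q_{\ell-1}\}\cup\{q_j:w_j=a\}.$$
Choose $t$ so large that
$$(m+1)^t>(t\ell+1)\,m^t. \tag{1}$$

Let $X$ be the disjoint union of copies $Q^1,\dots,Q^t$ of $Q$, and write $N^i_a$ for the copy of $N_a$ in $Q^i$. Form $G$ by adding a clique of *hubs* $h_x$, one for each $x\in\{0,\dots,m\}^t$. The neighbourhood of $h_x$ in $Q^i$ is $N^i_{x_i}$.

We check that every hole of $G$ has length in $S$. Since $X$ is a forest and the hubs form a clique, a hole consists of one hub or two adjacent hubs, together with a subpath $R$ of some $Q^i$.

*Two hubs.* Each end of $R$ is adjacent to just one of the hubs, a different one for each end. The interior of $R$ is adjacent to neither. So the two hubs have different $i$th coordinates, and $R$ spells a link between these two labels. The length of the hole is the weight of that link.

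*One hub.* The path $R$ has at least three vertices and joins consecutive vertices of some $N_a$. It does not contain both $q_0$ and $q_{\ell-1}$, because $a$ occurs in the ramp. If it contains neither, it spells a link whose weight is the length of the hole. If $R=q_0\dots q_j$, then $j\ge2$ and $w_j$ is the first occurrence of $a$, with $a\neq0$. Since 0 occurs only as $w_1$, the word $w_1\dots w_j$ is a link. Its weight $j+2$ is again the length of the hole. The case where $R$ contains $q_{\ell-1}$ is symmetric.

Thus $G\in\mathcal P$. Fix an $F$-free ordering of $G$.

### Replacing the hubs by one new vertex

The next counting argument is the finite-limit argument of Håstad, Jukna and Pudlák [10].

The $t\ell$ vertices of $X$ cut the ordering into $t\ell+1$ gaps. By (1), there is a set $\mathcal A$ of more than $m^t$ vectors whose hubs all lie in one gap.

For $I\subseteq\{1,\dots,t\}$ and $y\in\{0,\dots,m\}^I$, let $\mathcal A_y$ be the set of members of $\mathcal A$ extending $y$. Choose $I,y$, with $|I|$ maximum, such that
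$$|\mathcal A_y|>m^{t-|I|}. \tag{2}$$
The empty set satisfies (2), and the full set cannot. By maximality, for each $i\notin I$ and each label $a$, at most $m^{t-|I|-1}$ vectors $x\in\mathcal A_y$ have $x_i=a$.

Form an ordered graph $G^*$ from the ordered graph $X$ by inserting one vertex $h^*$ in the chosen gap. For $i\in I$, join $h^*$ to $N^i_{y_i}$. For $i\notin I$, join it only to the two ends of $Q^i$.

Let $v\in V(X)$ and $x\in\mathcal A_y$. The vertices $h^*$ and $h_x$ differ in their adjacency to $v$ only if $v$ lies in some $Q^i$ with $i\notin I$ and carries the label $x_i$. For fixed $v$, this happens for at most $m^{t-|I|-1}$ vectors $x$.

By (2), for any set of at most $m$ vertices of $X$, some hub $h_x$ therefore agrees with $h^*$ on all of them, in both adjacency and order. So every induced ordered subgraph of $G^*$ on at most $m$ vertices occurs in $G$. Hence $G^*$ is $F$-free.

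For any $i\notin I$, the path $Q^i$ and the vertex $h^*$ induce $C_{\ell+1}$. This cycle inherits an $F$-free ordering. ∎

**Remark.** The ordering was used only to divide the hubs into polynomially many classes, as a function of $t$. Thus Theorem 2 and Corollary 3 remain true if graphs are equipped with any fixed number $r$ of linear orders and a vertex colouring with a fixed number $p$ of colours. Just replace $t\ell+1$ in (1) by $p(t\ell+1)^r$.

## 5. When holes of length four are allowed

**Proposition 8.** *Suppose that $\mathcal P$ is expressible by forbidden orderings and contains every graph with no hole of length at least $5$. Then $\mathcal P$ contains all sufficiently long cycles.*

*Proof.* Let $F$ express $\mathcal P$. It suffices to show that every ordered path is $F$-free, because a proper induced subgraph of a cycle lies in an induced path. We use the random placement method of Nešetřil and Rödl [11].

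Let $R$ be an arbitrarily ordered path on $r\ge2$ vertices. For large $n$, there is an $r$-uniform hypergraph on $n$ vertices with $M=\Omega(n^{7/6})$ edges and no Berge cycle of length $2,3,4$ or $5$. To obtain it, choose each $r$-set independently with probability $n^{1-r+1/6}$. The expected number of these cycles is $O(n^{5/6})$, and we delete an edge from each.

Two hyperedges share at most one vertex. Define a graph $G$ by placing an induced copy of the path on each hyperedge, using independent uniformly random bijections. Make every pair that lies in no hyperedge adjacent.

A fixed vertex ordering avoids $R$ with probability at most $(1-1/r!)^M$. For large $n$ this is less than $1/n!$. So we can choose $G$ such that every ordering contains $R$.

Every five-cycle in the complement of $G$ lies in one hyperedge. Indeed, it gives a closed walk of length 10 in the incidence graph, whose girth exceeds 10. The walk therefore traces a tree. Each of the five graph vertices is visited once and so is a leaf. Hence all hyperedges on the walk coincide.

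Suppose that $G$ has a hole of length at least 5. Any five consecutive vertices $v_1,\dots,v_5$ give the cycle $v_1v_3v_5v_2v_4$ in the complement, so they lie in one hyperedge. Successive such sets share at least four vertices, so the whole hole lies in one hyperedge. This is impossible, since each hyperedge induces a path.

Therefore $G\in\mathcal P$. An $F$-free ordering of $G$ contains $R$, so $R$ is $F$-free. ∎

## 6. Proof of Theorem 4

As in [9], we work with hitting sets of small independence number for families of small vertex sets, and then pass to separators.

Let $G$ have no hole of length 4 or of length greater than $k$. Put
$$\delta=\frac1{2k^3},\quad s=\frac{k+1}{\delta},\quad \varepsilon=s^{-3},\quad c=\frac{2sk}{\varepsilon},\quad M=\frac s\delta+2,\quad \beta=M+kc .$$

Two vertex sets *touch* if they intersect or are joined by an edge. A random nonempty vertex set $X$ of size at most $k$ is *spread* if
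$$\Pr[X\cap Z\ne\emptyset]\le\varepsilon\quad\text{whenever }\alpha(Z)\le s .$$

**Step 1.** *If a family of nonempty sets of size at most $k$ supports no spread distribution, then some set $Y$ with $\alpha(Y)\le c/2$ meets all its members.*

We may assume that the family is nonempty. By the minimax theorem, there is a random set $Z$, always satisfying $\alpha(Z)\le s$, that meets each fixed member with probability greater than $\varepsilon$. The set $Y=\{v:\Pr[v\in Z]\ge\varepsilon/k\}$ therefore meets every member. If $I\subseteq Y$ is independent, then $|I|\varepsilon/k\le\mathbb E|I\cap Z|\le s$, as required.

**Step 2.** *For a spread $X$, call a vertex heavy if it touches $X$ with probability greater than $\delta$. The set of heavy vertices has independence number less than $s$. Two independently sampled spread sets touch with probability at most $(k+1)\delta$.*

Suppose that $I$ is an independent set of $s$ heavy vertices. Let $W$ be the set of vertices with at least two neighbours in $I$. Since $G$ has no hole of length 4, $W$ is a union of $\binom s2$ cliques. If $X$ avoids $W$, it touches at most $k$ vertices of $I$. So the expected number of vertices of $I$ touching $X$ is at most
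$$k+s\binom s2\varepsilon<k+1=s\delta,$$
a contradiction.

A second spread set contains a vertex heavy for $X$ with probability at most $\varepsilon$. If it contains none, it touches $X$ with probability at most $k\delta$. Since $\varepsilon\le\delta$, the last assertion follows.

Call distinct nonadjacent vertices $a,b$ *inseparable* if no set $Z\subseteq V(G)\setminus\{a,b\}$ with $\alpha(Z)\le c$ separates them.

**Step 3.** *If $a,b$ are inseparable, there is a spread distribution on interiors of induced $a$–$b$ paths.*

Suppose not. Step 1 gives a set $Y_1$, which we may take to avoid $a,b$, that has $\alpha(Y_1)\le c/2$ and meets all such interiors of size at most $k$. For each induced $a$–$b$ path in $G-Y_1$, take the set of its first $k$ interior vertices.

Any two of these sets touch. To see this, consider paths $ap_1p_2\dots b$ and $aq_1q_2\dots b$. Choose $i,j\ge1$, with $i+j$ minimum, such that $p_i,q_j$ are equal or adjacent. If $i+j>2$, minimality shows that $p_i\ne q_j$ and that $ap_1\dots p_iq_j\dots q_1$ is a hole. In all cases $i,j\le k$.

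By Step 2, this family supports no spread distribution. Step 1 gives a set $Y_2$, again avoiding $a,b$, that meets all its members and has $\alpha(Y_2)\le c/2$. Then $Y_1\cup Y_2$ separates $a$ from $b$, a contradiction.

**Step 4.** *There are no $M$ pairwise inseparable vertices.*

Otherwise, fix a distribution from Step 3 for each pair. Choose distinct vertices $a_1,\dots,a_k$ uniformly from the $M$ vertices, with indices modulo $k$. Then independently choose an interior $X_i$ for each pair $a_i,a_{i+1}$.

For $j\notin\{i,i+1\}$, the vertex $a_j$ is heavy for the distribution of this pair with probability at most $s/(M-2)=\delta$. So it touches $X_i$ with probability at most $2\delta$. The probability that some such event occurs, or that two of the sets $X_i$ touch, is at most
$$2k^2\delta+\binom k2(k+1)\delta\le k^3\delta<1 .$$
If none occurs, the paths form a hole of length at least $2k$, a contradiction.

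For the next two steps fix a nonempty set $I\subseteq V(G)$. Call a connected vertex set *large* if it contains more than half of $I$. Any two large sets intersect. We write $N[Y]$ for the closed neighbourhood of $Y$.

**Step 5.** *Every induced subgraph $G'$ has a set $Y$ of at most $k$ vertices such that $G'-N[Y]$ has no large component.*

This is the Gyárfás path argument for graphs without long holes; compare [2]. We may assume that $G'$ has a large component $D_0$. Choose $y_1\in D_0$.

Suppose that $y_1,\dots,y_i$ have been chosen and that $G'-N[\{y_1,\dots,y_i\}]$ has a large component $D_i$. Then $D_i\subsetneq D_{i-1}$, since $N[y_i]$ meets $D_{i-1}$. Choose $y_{i+1}\in D_{i-1}\setminus D_i$ with a neighbour in $D_i$. It is adjacent to $y_i$ and to no earlier $y_j$.

The process ends with an induced path $y_1\dots y_n$ whose closed neighbourhood leaves no large component. We are done if $n\le k$. Otherwise let $Y$ consist of its last $k$ vertices.

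Suppose that $G'-N[Y]$ has a large component $D$. It meets $D_{n-1}$. It is not contained in $D_{n-1}$, since it would then avoid the closed neighbourhood of the whole path. So some $z\in D\setminus D_{n-1}$ has a neighbour in $D_{n-1}$.

This vertex is not on the path, but has a neighbour on it. Its last neighbour $y_i$ has $i\le n-k$. The path $zy_i\dots y_n$, together with a shortest $y_n$–$z$ path with interior in $D_{n-1}$, is a hole longer than $k$. This is a contradiction.

**Step 6.** *There is a set $Z$ with $\alpha(Z)\le\beta$ such that $G-Z$ has no large component.*

Let $B$ be the set of vertices $v$ that lie in a large component of $G-Z'$ for every $Z'\not\ni v$ with $\alpha(Z')\le c$. Nonadjacent vertices of $B$ are inseparable, so $\alpha(B)<M$ by Step 4.

Apply Step 5 to $G-B$, obtaining $Y$. For each $y\in Y$, choose $Z_y\not\ni y$ with $\alpha(Z_y)\le c$ such that $y$ is not in a large component of $G-Z_y$. Every large set avoiding $Z_y$ then avoids $N[y]$. Hence $Z=B\cup\bigcup_{y\in Y}Z_y$ has the required properties.

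**Step 7.** *If $W\subseteq V(G)$ and $\alpha(W)\le5\beta$, then $G$ has a triangulation in which $W$ is a clique and every clique $K$ has $\alpha(K)\le6\beta$.*

This is the standard passage from separators to decompositions; compare [1, 4]. We use induction on $|V(G)|$. If $\alpha(V(G))\le5\beta$, take the complete graph. Otherwise enlarge $W$ until $\alpha(W)=5\beta$. Choose an independent set $I\subseteq W$ of that size, and take $Z$ from Step 6.

Let $D$ be a component of $G-Z$. The set $I\setminus(D\cup Z)$ has at least $3\beta/2$ vertices and no neighbour in $D$. Thus $D\cup Z\ne V(G)$ and $\alpha(W\cap D)\le7\beta/2$. We may therefore apply induction to $G[D\cup Z]$ with $W_D=(W\cap D)\cup Z$.

Paste the resulting triangulations to the complete graph on $W\cup Z$, along the cliques $W_D$. The result is chordal, and each clique lies in one of the pieces. Since $\alpha(W\cup Z)\le6\beta$, the induction is complete.

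Theorem 4 follows with $\tau=6\beta$. ∎

## 7. The classification for orderings

A *hill* in an ordered graph is an induced path whose two ends precede all its interior vertices.

We use the following consequence of the characterization of minimal triangulations by Parra and Scheffler [12]. If $H$ is an inclusion-minimal triangulation of $G$ and $uv\in E(H)\setminus E(G)$, then $u,v$ lie in a minimal separator $Z$ of $G$ that is a clique of $H$. Here *minimal separator* means that $G-Z$ has at least two *full* components, that is, components in which every vertex of $Z$ has a neighbour.

**Lemma 9.** *Let $k,\tau$ and $G$ be as in Theorem 4. Then $G$ has an ordering in which every hill has fewer than $L=2\tau k$ edges.*

*Proof.* Choose a minimal triangulation $H$ inside the one given by Theorem 4. Order the vertices so that the earlier $H$-neighbours of each vertex form a clique of $H$. This is possible because $H$ is chordal [6].

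Let $P$ be a hill of $G$ with at least two edges and with ends $u,v$. Consider a shortest $u$–$v$ path in $H[V(P)]$. If it had an interior vertex, its latest vertex would be interior, and the two path neighbours of that vertex would be adjacent in $H$. Hence $uv\in E(H)\setminus E(G)$.

Take a minimal separator $Z\ni u,v$ as above. Since $\alpha(Z)\le\tau$, the induced path $P$ has at most $2\tau$ vertices in $Z$. They cut $P$ into fewer than $2\tau$ segments.

A segment with at least two edges has nonadjacent ends, and its interior lies in one component of $G-Z$. A shortest path between its ends through a different, full component closes it to a hole. So every segment has fewer than $k$ edges, and the lemma follows. ∎

**Proof of Theorem 1(c).** Suppose that $\mathcal C$ is infinite and $\mathcal H(\mathcal C)$ is expressible by forbidden orderings. Put $S=\{4,5,\dots\}\setminus\mathcal C$. If $S$ were infinite, Theorem 2 would give $\ell+1\in S$ for all large $\ell\in S$, making $\mathcal C$ finite. Thus $\mathcal C$ is cofinite. Proposition 8 shows that $4\in\mathcal C$.

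Conversely, if $\mathcal C$ is finite, forbid all orderings of the corresponding cycles.

Finally, suppose that $\mathcal C$ contains 4 and every integer greater than $k$, where $k\ge4$. Take $L$ from Lemma 9. Let $F$ consist of

* all ordered paths that are hills and have between $L$ and $2L$ edges, and
* all orderings of $C_n$ for $n\in\mathcal C$ with $n<3L$.

By Lemma 9, every graph in $\mathcal H(\mathcal C)$ has an $F$-free ordering.

An $F$-free ordered graph has no hill with at least $L$ edges. A shortest such hill would have more than $2L$ edges. Cutting it at its earliest interior vertex would give two shorter hills, one with at least $L$ edges.

The three earliest vertices of any hole cut it into three hills. So an $F$-free ordered graph has no hole of length at least $3L$. Shorter holes with length in $\mathcal C$ are forbidden explicitly. Hence $F$ expresses $\mathcal H(\mathcal C)$. ∎
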